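# Preservation of Universal Sentences by Ultrafilter Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The operations and relations of a structure $A$ extend canonically to the set $\beta A$ of ultrafilters on it. We study which sentences pass from $A$ to $\beta A$. Identities are known to do so when they neither repeat nor reorder variables. We first prove the converse, up to logical equivalence, as part of a preservation theorem for universal sentences in which equality occurs positively. This determines the variety generated by the ultrafilter extensions of any variety. We then show that one equational premise rules out any such theorem: the preserved finite sets of quasi-identities are not recursively enumerable, and preservation of universal sentences is $\Pi^1_1$-hard. Finally, preservation of arbitrary sentences is exactly as hard as second-order validity, which sharpens a lower bound of ten Cate.

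## 1 Introduction

Ultrafilter extensions turn a discrete structure into a compact one of the same signature. For semigroups they are a standard tool of Ramsey theory [11], and in modal logic they are used to describe definable classes of frames [1]. Goranko [9] and Saveliev [17, 18] defined them for all first-order structures. Unlike ultrapowers, they can change the theory of a structure considerably.

Take the positive integers under addition. In the extension, addition is still associative, but it is no longer commutative. The sentence $\forall x\,(x+x\neq x)$ fails as well, and Hindman's theorem follows from its failure. What distinguishes associativity from the other two laws? Can one tell from the form of a sentence that it survives in every ultrafilter extension?

Van Benthem asked for such a preservation theorem in the modal setting [1]. Ten Cate showed that the preserved first-order sentences are not recursively enumerable [3], and in fact form a $\Pi^1_1$-hard set [4, 2]. His sentences use existential quantifiers, so they leave open the fragments most used in algebra: identities, quasi-identities and universal sentences. For identities, Saveliev gave a sufficient condition [18, Theorem 5.3]. To our knowledge, it has remained open whether such a condition is necessary, and whether the two larger fragments admit any syntactic description.

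In this paper we answer these questions. Section 2 collects facts about ultrafilters, and Section 3 explains how terms are evaluated in an extension. Our contributions are the following.

1. A universal sentence in which equality occurs only positively is preserved if and only if it is equivalent to a conjunction of *ordered* clauses. In particular, a variety is closed under ultrafilter extensions if and only if ordered identities define it (Section 4).
2. There is no effective description of the preserved finite sets of quasi-identities. For universal sentences, preservation is $\Pi^1_1$-hard (Section 5).
3. For arbitrary sentences, preservation is many-one equivalent to validity in full second-order logic. This also holds for the modal extension (Section 6).

Figure 1 summarises the results. The method also applies to individual structures: we show that every identity of $(\beta\mathbb N,+,\cdot)$ follows from the two associative laws.

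| Finite conjunctions of | The preserved ones | Complexity of preservation |
|---|---|---|
| identities | equivalent to ordered identities | $\Sigma^0_1$-complete |
| equality-positive clauses | equivalent to ordered clauses | $\Sigma^0_1$-complete |
| quasi-identities | no effective description | $\Sigma^0_1$-hard and $\Pi^0_1$-hard |
| arbitrary clauses | no effective description | $\Pi^1_1$-hard |
| arbitrary sentences | no effective description | that of second-order validity |

**Figure 1.** Preservation by ultrafilter extensions. The signature is part of the input.

## 2 Preliminaries

We work in ZFC and write $\mathbb N=\{0,1,2,\dots\}$.

**Ultrafilters.** We write $\beta X$ for the set of ultrafilters on $X$, and identify each element of $X$ with its principal ultrafilter. The sets $\{p\mid S\in p\}$ form a clopen basis of a compact Hausdorff topology on $\beta X$. A property holds for *$p$-almost all* $x$ if the set of $x$ satisfying it belongs to $p$. The image of $p$ under $f\colon X\to Y$ is $f_*p=\{S\subseteq Y\mid f^{-1}S\in p\}$.

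The *tensor product* $p\otimes q$ of $p\in\beta X$ and $q\in\beta Y$ consists of the sets $S\subseteq X\times Y$ such that, for $p$-almost all $x$, for $q$-almost all $y$, we have $(x,y)\in S$. The following facts are immediate from this definition.

- **(T1)** The product is associative. The empty product is the unique ultrafilter on a singleton.
- **(T2)** $(f\times g)_*(p\otimes q)=f_*p\otimes g_*q$.
- **(T3)** For $i_1<\dots<i_k$, the projection to these coordinates maps $p_1\otimes\dots\otimes p_n$ to $p_{i_1}\otimes\dots\otimes p_{i_k}$.
- **(T4)** If $p$ is non-principal, then $p\otimes p$ contains the complement of the diagonal. If $U\in\beta\mathbb N$ is non-principal, then $U^{\otimes n}$ contains the set of strictly increasing tuples.

**Fixed points.** We use one classical theorem about ultrafilters.

**Theorem 1** (Katětov [12]; see [11, Theorem 3.35]). *If $f\colon X\to X$ and $p\in\beta X$ satisfy $f_*p=p$, then $f(x)=x$ for $p$-almost all $x$.*

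It has the following well-known consequence, proved in Appendix A.

**Lemma 2.** *Let $f,g\colon X\to Y$ and $r\in\beta X$. If $f_*r=g_*r$ and $f$ is injective on a member of $r$, then $f(x)=g(x)$ for $r$-almost all $x$.*

**Clauses.** Signatures may contain function and relation symbols, and constants count as function symbols. A *literal* is an atomic formula or its negation. A *clause* is a finite disjunction of literals, read as universally closed. Every universal sentence is equivalent to a finite conjunction of clauses.

An *identity* is a clause $t_1=t_2$. A *quasi-identity* is an implication from a finite conjunction of equations to an equation. A *variety* is the class of models of a set of identities, in a signature without relation symbols.

A clause is *equality-positive* if it has no literal $t_1\neq t_2$. Other relation symbols may occur with either sign. Without function symbols this is no restriction, since a literal $x\neq y$ can be deleted after substituting $x$ for $y$.

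**Counter machines.** We use deterministic counter machines [13] with initial state $1$ and a halting state $H$, which has no instruction. For a machine with $k$ counters, take a constant $0$, a unary symbol $s$, and a $k$-ary symbol $Q_j$ for each state $j$. An instruction in state $j$ that increments counter $i$ gives the *transition pair*
$$\big(Q_j(\dots,x_i,\dots),\ Q_{j'}(\dots,sx_i,\dots)\big).$$
An instruction that tests counter $i$, and decrements it if possible, gives the two pairs
$$\big(Q_j(\dots,0,\dots),\ Q_{j'}(\dots,0,\dots)\big),\qquad \big(Q_j(\dots,sx_i,\dots),\ Q_{j''}(\dots,x_i,\dots)\big).$$
Here $j',j''$ are the next states, and the dots stand for the other variables among $x_1,\dots,x_k$, in order.

## 3 Extending Operations and Relations

We now recall the extension and describe the value of a term in it.

**Extending structures.** The *ultrafilter extension* of a structure $A$ has universe $\beta A$, with
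$$f(p_1,\dots,p_n)=f_*(p_1\otimes\dots\otimes p_n),\qquad R(p_1,\dots,p_n)\iff R\in p_1\otimes\dots\otimes p_n .$$
Equality is interpreted as equality of ultrafilters. The principal ultrafilters form a substructure, which we identify with $A$.

**Example 3.** Let $p,q\in\beta\mathbb N$ with $q$ non-principal. For each $x$ we have $\max(x,y)=y$ for $q$-almost all $y$, so $\max(p,q)=q$. Hence the extension of $\max$ is not commutative.

**Definition 4.** A sentence $\varphi$ is *preserved* if $A\models\varphi$ implies $\beta A\models\varphi$ for every structure $A$. A finite set of sentences is preserved if its conjunction is.

**Evaluating terms.** Let $\bar t=(t_1,\dots,t_k)$ be a tuple of terms. Its *occurrence list* $x_{i_1},\dots,x_{i_n}$ records all occurrences of variables from left to right, with repetitions. Let $\bar t^{\,\flat}\colon A^n\to A^k$ evaluate $\bar t$ with a separate argument for each occurrence. This way of separating the arrangement of variables from the evaluation of operations is used for monoidal monads in [5, 14].

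**Lemma 5.** *If each $x_i$ is assigned $p_i\in\beta A$, then*
$$t_1(\bar p)\otimes\dots\otimes t_k(\bar p)=\bar t^{\,\flat}_*\,(p_{i_1}\otimes\dots\otimes p_{i_n}).$$

*Proof.* We use induction, the case of a variable being trivial. If the claim holds for each $t_j$, it holds for $\bar t$ by (T1) and (T2), because $\bar t^{\,\flat}=t_1^\flat\times\dots\times t_k^\flat$. If it holds for $\bar t$, then applying $f_*$ gives it for the term $f(\bar t)$. ∎

## 4 Ordered Clauses and Positive Equations

By (T3), factors of a tensor product can be discarded. In general they cannot be copied or exchanged. We show that this accounts for all preserved equality-positive sentences.

**Definition 6** (Ordered clauses). The *components* of a literal $t_1=t_2$ are $t_1$ and $t_2$. A literal $R(\bar t)$ or $\neg R(\bar t)$ has the single component $\bar t$. A clause is *ordered* if it is equality-positive and some linear order on its variables makes the occurrence list of every component strictly increasing.

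Thus an identity is ordered when neither side repeats a variable and the shared variables appear in the same order on both sides. Associativity, $x\cdot 1=x$ and $x\cdot 0=0$ are ordered. So are transitivity of a relation and the clause $x\cdot y=x\lor x\cdot y=y$. Commutativity, idempotence and distributivity are not.

For identities, the following proposition goes back to Saveliev [18].

**Proposition 7.** *Every ordered clause is preserved.*

*Proof.* Let the clause hold in $A$ and have variables $x_1<\dots<x_n$. Given $p_1,\dots,p_n\in\beta A$, put $P=p_1\otimes\dots\otimes p_n$. Finitely many literals cover $A^n$, so one of them holds on a member of $P$.

By Lemma 5 and (T3), the tensor product of the values of a component at $\bar p$ is the image of $P$ under the usual evaluation map of that component. If the chosen literal is $t_1=t_2$, the two evaluation maps agree on a member of $P$, so $t_1(\bar p)=t_2(\bar p)$. If it is $R(\bar t)$ or $\neg R(\bar t)$, the image of $P$ contains $R$ or its complement, respectively. In each case the literal holds at $\bar p$. ∎

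**From preservation to ordered clauses.** For the converse, we give each variable a sequence of copies.

**Definition 8** (Unfoldings). Let $C$ be an equality-positive clause in $x_1,\dots,x_m$, and take new variables $x_{i,k}$ for $k\in\mathbb N$. A *placement* of a component with occurrence list $x_{i_1},\dots,x_{i_n}$ replaces these occurrences by
$$x_{i_1,k_1},\dots,x_{i_n,k_n},\qquad\text{where }k_1<\dots<k_n.$$
A placement of a literal places each of its components, independently of the other. The *unfolding* $C^{(N)}$ is the disjunction of all placements of literals of $C$ that use only indices $k<N$.

Each unfolding is ordered: compare the variables $x_{i,k}$ first by $k$ and then by $i$. Each unfolding also implies $C$, by substituting $x_i$ for every $x_{i,k}$.

**Example 9.** If $C$ is $x\cdot x=x$, then $C^{(2)}$ is, up to renaming, $x\cdot y=x\lor x\cdot y=y$. This explains why $\max$ remains idempotent on $\beta\mathbb N$ (compare [19]).

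**Lemma 10.** *If elements $a_{i,k}\in A$ falsify every placement of every literal of $C$, then $C$ fails in $\beta A$.*

*Proof.* Fix a non-principal $U\in\beta\mathbb N$, and let $p_i$ be its image under $k\mapsto a_{i,k}$. For a component $\bar t$, let $V(\bar t)$ be the set of values of its placements. By Lemma 5, (T2) and (T4), this set belongs to the tensor product of the values of $\bar t$ at $\bar p$.

For a literal $t_1=t_2$, the sets $V(t_1)$ and $V(t_2)$ are disjoint, so $t_1(\bar p)\ne t_2(\bar p)$. For a literal $R(\bar t)$, the set $V(\bar t)$ is disjoint from $R$. For a literal $\neg R(\bar t)$, it is contained in $R$. Thus all literals of $C$ fail at $\bar p$. ∎

**Theorem 11.** *Let $\Gamma$ be any first-order theory and $C$ an equality-positive clause. Then $C$ holds in the ultrafilter extensions of all models of $\Gamma$ if and only if $\Gamma\models C^{(N)}$ for some $N$.*

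*Proof.* If $\Gamma\models C^{(N)}$, then these extensions satisfy $C^{(N)}$ by Proposition 7, and hence $C$. Suppose that $\Gamma$ implies no unfolding. Regard the $x_{i,k}$ as new constants, and add to $\Gamma$ the negations of all placements of literals of $C$. Any finitely many placements occur in a single unfolding, so this theory has a model by compactness. Lemma 10 applies to that model. ∎

**Corollary 12.** *A finite conjunction of equality-positive clauses is preserved if and only if it is equivalent to a finite conjunction of ordered clauses. In signatures without function symbols, this characterises all preserved universal sentences.*

*Proof.* If $\varphi=C_1\land\dots\land C_n$ is preserved, then by Theorem 11 it implies an unfolding of each $C_j$. Together these unfoldings imply $\varphi$. The other direction is Proposition 7. ∎

**Varieties.** Closure under products removes the disjunctions.

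**Theorem 13.** *For a variety $\mathcal V$, the variety generated by $\{\beta A\mid A\in\mathcal V\}$ is defined by the ordered identities true in $\mathcal V$. Hence $\mathcal V$ is closed under ultrafilter extensions if and only if ordered identities define it. A single identity is preserved if and only if it is equivalent to a single ordered identity.*

*Proof.* The ordered identities of $\mathcal V$ hold in the extensions by Proposition 7. Conversely, let an identity $C$ hold in all the extensions. By Theorem 11, $\mathcal V$ satisfies some $C^{(N)}$. If each disjunct failed in some member of $\mathcal V$, all would fail simultaneously in the product of those members. So $\mathcal V$ satisfies one disjunct, which is an ordered identity implying $C$.

This proves the first statement. The second follows because $A$ is a subalgebra of $\beta A$. For the third, apply the same argument to the variety defined by $C$. ∎

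**Example 14.** In a non-trivial monoid, an ordered semigroup identity cannot have a variable on only one side: set all other variables to $1$. Its two sides are therefore the same word. So the ultrafilter extensions of semilattices already generate the variety of all semigroups.

The commutative and distributive laws are known to fail in $\beta\mathbb N$ [6, 11]. In Appendix B we use Lemma 10 to find all its identities.

**Corollary 15.** *An identity in $+$ and $\cdot$ holds in $(\beta\mathbb N,+,\cdot)$ if and only if it follows from the two associative laws.*

**Decidability.** By Corollary 12, preservation of an equality-positive sentence is witnessed by a first-order proof. It is nevertheless undecidable, as we show in Appendix B.

**Proposition 16.** *Preservation is $\Sigma^0_1$-complete, both for finite sets of identities and for finite sets of equality-positive clauses.*

## 5 Shifts and Equational Premises

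We now allow equations as premises. Some such laws are preserved: Theorem 1 shows this for $f(x)=x\to g(x)=x$. One might hope to extend Corollary 12 by a few patterns of this kind. We show that no recursively enumerable list of patterns suffices.

**Detecting finite length.** Our tool is an equation between ultrafilters that distinguishes finite lengths from infinite ones. Take unary symbols $s,\mathrm{hd},\mathrm{tl}$ and a ternary symbol $I$, subject to the ordered identities
$$\mathrm{hd}\,I(s\ell,w,y)=\mathrm{hd}\,w,\qquad \mathrm{tl}\,I(s\ell,w,y)=I(\ell,\mathrm{tl}\,w,y).\tag{1}$$
Informally, $I(\ell,w,y)$ keeps the first $\ell$ letters of the stream $w$ and then writes $y$.

**Example 17** (Streams). Choose a set $W\supseteq\mathbb N$ of cardinality $2^{\aleph_0}$ and a bijection $W\cong W^{\mathbb N}$. Each $w\in W$ is then also a sequence $(w_0,w_1,\dots)$ of elements of $W$. Let $\mathrm{hd}$ and $\mathrm{tl}$ be head and tail, and put $x\cdot w=(x,w_0,w_1,\dots)$. For $n\in\mathbb N$ and $a\notin\mathbb N$, define
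$$s(n)=n+1,\quad s(a)=a,\quad I(n,w,y)=(w_0,\dots,w_{n-1},y,0,0,\dots),\quad I(a,w,y)=w.$$
These operations satisfy (1).

For $p\in\beta W$, let $p^{[n]}$ be the image of $p^{\otimes n}$ under $(a_0,\dots,a_{n-1})\mapsto(a_0,\dots,a_{n-1},0,0,\dots)$. By (T1) and (T2), adding a letter at either end gives the same ultrafilter:
$$p\cdot p^{[n]}=p^{[n+1]}=I(n,p^{[n]},p).\tag{2}$$

Equation (2) holds for every $p$. At infinite lengths, an equation of this shape forces $p$ to be principal. Let $A$ be any algebra satisfying (1). Call $\ell\in A$ *endless* if there are $\ell_0=\ell,\ell_1,\ell_2,\dots$ with $\ell_k=s\ell_{k+1}$ for all $k$. Define
$$\alpha\colon A\to A^{\mathbb N},\qquad \alpha(w)=(\mathrm{hd}\,\mathrm{tl}^k w)_{k\in\mathbb N},$$
and let $\kappa\colon A\times A^{\mathbb N}\to A^{\mathbb N}$ prefix an element to a sequence.

**Lemma 18.** *Let $\ell\in A$ be endless.*

1. *For all $w,y\in A$, we have $\alpha(I(\ell,w,y))=\alpha(w)$.*
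2. *Let $f\colon A^2\to A$ satisfy $\alpha(f(x,w))=\kappa(x,\alpha(w))$. If $p,q\in\beta A$ satisfy $f_*(p\otimes q)=I(\ell,q,p)$, then $p$ is principal.*

*Proof.* By (1) and induction, $\mathrm{tl}^k I(\ell,w,y)=I(\ell_k,\mathrm{tl}^k w,y)$. Since $\ell_k=s\ell_{k+1}$, the head of this element is $\mathrm{hd}\,\mathrm{tl}^k w$. This proves the first part.

For the second, put $r=\alpha_*q$ and apply $\alpha_*$ to the given equation. Using (T2) on the left, and the first part and (T3) on the right, we obtain
$$\kappa_*(p\otimes r)=r.$$
Let $\sigma$ be the shift on $A^{\mathbb N}$. As $\sigma\circ\kappa$ is the second projection, $\sigma_*r=r$. By Theorem 1, $r$ contains the set of constant sequences, and hence so does $\kappa_*(p\otimes r)$.

The sequence $\kappa(a,u)$ is constant only when $u=(a,a,\dots)$. So for $p$-almost all $a$, the singleton $\{(a,a,\dots)\}$ belongs to $r$. At most one $a$ has this property, and therefore $p$ is principal. ∎

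**Quasi-identities.** We take the length to be the running time of a machine.

**Theorem 19.** *From a counter machine $M$ one can compute a finite set of ordered identities and one quasi-identity whose conjunction is preserved if and only if $M$, started with all counters zero, does not halt.*

*Proof.* Regard the $Q_j$ as function symbols, and let $c$ be the closed term $Q_1(0,\dots,0)$. Take the identities (1), together with
$$\mathrm{hd}(x\cdot w)=x,\qquad \mathrm{tl}(x\cdot w)=w,\qquad u=s(v)\ \text{ for each transition pair }(u,v).$$
All are ordered. With a new unary symbol $\delta$, add the quasi-identity
$$x\cdot w=I(c,w,x)\ \longrightarrow\ x\cdot x=\delta(x).\tag{3}$$

Suppose that $M$ halts after $n$ steps. We expand the algebra $W$ of Example 17. Fix $\infty\in W\setminus\mathbb N$. If $\bar a$ is a tuple of natural numbers and $M$ halts from state $j$ with counters $\bar a$, let $Q_j(\bar a)$ be the number of steps it takes. In all other cases let $Q_j(\bar a)=\infty$. The identities $u=s(v)$ hold, since $s(\infty)=\infty$ and $s$ maps both $\mathbb N$ and its complement into themselves. Putting $\delta(x)=x\cdot x$ makes (3) true.

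In this model $c=n$. For non-principal $p$, the pair $(p,p^{[n]})$ satisfies the premise of (3), by (2). The set $\{a\cdot a\mid a\in W\}$ belongs to $\delta(p)$. By (T4) and injectivity of the operation $\cdot$, it does not belong to $p\cdot p$. So (3) fails in $\beta W$.

Now suppose that $M$ does not halt, and let $A$ be any model of the axioms. The identities hold in $\beta A$ by Proposition 7. The successive configurations of $M$ witness that $c$ is endless in $A$.

Assume that $p\cdot q=I(c,q,p)$. Lemma 18, with $f(x,w)=x\cdot w$, shows that $p$ is an element $a$ of $A$. The maps $w\mapsto a\cdot w$ and $w\mapsto I(c,w,a)$ therefore send $q$ to the same ultrafilter, and the first map has the left inverse $\mathrm{tl}$. By Lemma 2 they agree at some $w\in A$. Applying (3) in $A$ gives $a\cdot a=\delta(a)$, which is the required conclusion in $\beta A$. ∎

**Corollary 20.** *There is no recursively enumerable set $\mathcal F$ of first-order sentences such that a finite set of quasi-identities is preserved exactly when it is equivalent to a member of $\mathcal F$.*

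*Proof.* Logical equivalence is recursively enumerable. Given such an $\mathcal F$, Theorem 19 would let us enumerate the machines that do not halt. ∎

**Universal sentences.** Theorem 19 tests a single length. If the length is itself an ultrafilter, Lemma 18 can force that ultrafilter to concentrate on the standard natural numbers. In Appendix C we use this to express that a recursive tree has an infinite branch.

**Theorem 21.** *The set of preserved universal sentences is $\Pi^1_1$-hard.*

## 6 Arbitrary Sentences and Second-Order Logic

With unrestricted quantifiers we can determine the complexity exactly. The result also covers the *modal* ultrafilter extension [1, 9], in which $R(p_1,\dots,p_n)$ holds when $R$ meets $S_1\times\dots\times S_n$ for all $S_1\in p_1,\dots,S_n\in p_n$.

**Theorem 22.** *For either extension, the set of preserved first-order sentences is many-one equivalent to the set of valid sentences of full second-order logic. Four binary relation symbols suffice.*

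The proof is in Appendix D. As in [3], a relation containing inequality lets us define a set of principal ultrafilters. Compactness of $\beta A$ then supplies a code for every subset of that set.

## 7 Related work

Poliakov and Saveliev survey both kinds of ultrafilter extension in [15], including the preservation result of [18]. Saveliev treats linear orders in [19], and Saveliev and Shelah show that elementary equivalence is not preserved [20]. The closest complexity results are those of ten Cate [3, 4], revisited in [2]. They concern the modal extension and arbitrary sentences. Theorem 22 replaces their lower bound by the exact degree. Theorem 19 involves no relation symbols, so it also applies to both extensions.

Theorem 13 is a counterpart of results on algebras of subsets. Gautam determined the identities preserved by that construction [8], and Grätzer and Lakser described the varieties it generates [10]. For monoidal monads, sufficient conditions for preservation are given by Dahlqvist, Parlant and Silva [5]. Parlant, Rot, Silva and Westerbaan [14] prove converses by evaluating an equation over a free or specially built algebra, and Lemma 10 is a test of the same kind. Those constructions allow variables to be exchanged, whereas the tensor product of ultrafilters does not.

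Equation (2) is an ultrafilter form of the fact that the shift graphs of Erdős and Hajnal [7] have infinite chromatic number for every finite length. Lemma 18 shows that this behaviour disappears at endless lengths, in every model of (1).

## 8 Conclusions and Future work

Ordered clauses account for all preserved universal sentences in which equality occurs positively. With a single equational premise, an effective description becomes impossible.

Several questions remain. For quasi-identities and universal sentences we have not determined the exact complexity, and our only upper bound is that of Theorem 22. In particular, we do not know whether Theorem 21 holds for quasi-identities. Our reductions in Section 5 use operations of arity greater than one, so unary algebras may behave better. Finally, we have not characterised the universal relational sentences preserved by the modal extension.

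## References

1. J. van Benthem. Notes on modal definability. *Notre Dame J. Formal Logic* 30 (1989), 20–35.
2. J. van Benthem, B. ten Cate and X. Yang. When do modal definability and preservation theorems transfer to the finite? arXiv:2603.12171, 2026.
3. B. ten Cate. The first order formulas preserved under ultrafilter extensions are not recursively enumerable. ILLC report PP-2004-27, 2004.
4. B. ten Cate. *Model Theory for Extended Modal Languages*. PhD thesis, University of Amsterdam, 2005.
5. F. Dahlqvist, L. Parlant and A. Silva. Layer by layer: combining monads. *ICTAC*, 2018.
6. E. K. van Douwen. The Čech–Stone compactification of a discrete groupoid. *Topology Appl.* 39 (1991), 43–60.
7. P. Erdős and A. Hajnal. On chromatic number of infinite graphs. In *Theory of Graphs (Tihany, 1966)*, 1968.
8. N. D. Gautam. The validity of equations of complex algebras. *Arch. Math. Logik Grundlagenforsch.* 3 (1957), 117–124.
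9. V. Goranko. Filter and ultrafilter extensions of structures: universal-algebraic aspects. Preprint, 2007.
10. G. Grätzer and H. Lakser. Identities for globals (complex algebras) of algebras. *Colloq. Math.* 56 (1988), 19–29.
11. N. Hindman and D. Strauss. *Algebra in the Stone–Čech Compactification*. Second edition, de Gruyter, 2012.
12. M. Katětov. A theorem on mappings. *Comment. Math. Univ. Carolinae* 8 (1967), 431–433.
13. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
14. L. Parlant, J. Rot, A. Silva and B. Westerbaan. Preservation of equations by monoidal monads. *MFCS*, 2020. arXiv:2001.06348.
15. N. L. Poliakov and D. I. Saveliev. On ultrafilter extensions of first-order models and ultrafilter interpretations. arXiv:1812.06248.
16. H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
17. D. I. Saveliev. Ultrafilter extensions of models. *LNCS* 6521 (2011), 162–177.
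18. D. I. Saveliev. On ultrafilter extensions of models. In *The Infinity Project Proceedings*, CRM Documents 11 (2012), 599–616.
19. D. I. Saveliev. Ultrafilter extensions of linear orders. arXiv:1310.4533.
20. D. I. Saveliev and S. Shelah. Ultrafilter extensions do not preserve elementary equivalence. arXiv:1712.06198.

## A Details of Section 2

*Proof of Lemma 2.* Let $f$ be injective on $Z\in r$, and choose $e\colon Y\to X$ with $e(f(z))=z$ for $z\in Z$. Then $(e\circ g)_*r=(e\circ f)_*r=r$. By Theorem 1, $e(g(x))=x$ for $r$-almost all $x$. Also $f[Z]\in f_*r=g_*r$, so $g(x)\in f[Z]$ for $r$-almost all $x$. If $x$ has both properties, write $g(x)=f(z)$ with $z\in Z$. Applying $e$ gives $x=z$, so $g(x)=f(x)$. ∎

## B Details of Section 4

*Proof of Corollary 15.* The associative laws are ordered, so they hold in $\beta\mathbb N$. Conversely, suppose that $t_1=t_2$ holds there. We first show that some placement $t_1'=t_2'$ is an equality of polynomials.

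Otherwise each difference $t_1'-t_2'$ is a non-zero polynomial, of degree at most one in each variable. Enumerate the variables $x_{i,k}$. We assign natural numbers to them one at a time, keeping every difference non-zero as a polynomial in the unassigned variables. At a given stage, each difference excludes at most one value. Up to renaming the variables that come later in the enumeration, there are only finitely many differences, so a suitable value exists. The resulting assignment falsifies all placements, which contradicts Lemma 10.

It remains to derive such a placement from associativity, since it implies $t_1=t_2$. Let $u$ be a term without repeated variables. All its variables occur in its polynomial. Join two of them by an edge if they occur in a common monomial. This happens exactly when the smallest subterm containing both is a product.

If $u$ is a sum, write it, using associativity, as a sum of terms that are not sums. The graph is disconnected, and its connected components are the variable sets of these summands. If $u$ is a product, write it as a product of terms that are not products. The graph is connected, and the connected components of its complement are the variable sets of these factors. In both cases, the graph induced on each of these sets is the graph of the corresponding subterm.

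The terms $t_1'$ and $t_2'$ have the same graph and list their variables in the same order. Unless they are the same variable, they therefore split, under the same operation, into the same consecutive blocks. Induction on the number of variables completes the proof. ∎

*Proof of Proposition 16.* Membership in $\Sigma^0_1$ follows from Corollary 12 and the completeness theorem.

For hardness, take a counter machine $M$, regard the $Q_j$ as function symbols, and put $c=Q_1(0,\dots,0)$. Take the identity $u=v$ for each transition pair $(u,v)$, together with
$$Q_H(\bar x)=0,\qquad K(0,x,y)=x,\qquad K(c,x,y)=y,\qquad x*y=y*x.$$
If $M$ halts from zero counters, these imply $c=0$ and hence $x=y$. All models have one element, so the conjunction is preserved.

Otherwise we build a model on $\mathbb N$, with the usual $0$ and $s$. Let $Q_j(\bar n)$ be $0$ if $M$ halts from that configuration, and $1$ if it does not. Then $c=1$. Let $K(z,x,y)$ be $x$ for $z=0$ and $y$ otherwise, and let $*$ be $\max$. By Example 3, the last identity fails in the extension. ∎

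## C Details of Section 5

*Proof of Theorem 21.* It is $\Pi^1_1$-complete to decide whether a primitive recursive tree $\Theta\subseteq\mathbb N^{<\omega}$ has no infinite branch [16]. Fix an effective coding of finite sequences by natural numbers. From $\Theta$, compute a counter machine that runs forever from counters $(m,n,0,\dots,0)$ exactly when $m$ and $n$ code nodes of $\Theta$ and the first node is a proper prefix of the second.

**The sentence.** This time the $Q_j$ are relation symbols. We also use a binary relation symbol $\prec$, a unary function symbol $d$, and ternary function symbols $F,G$. Let $\varphi_\Theta$ be the conjunction of (1) and the following clauses:
$$\ell=0\ \lor\ \ell=s(d\ell),\tag{4}$$
$$\mathrm{hd}\,F(\ell,x,w)=\ell,\quad \mathrm{hd}\,\mathrm{tl}\,F(\ell,x,w)=x,\quad \mathrm{tl}^2F(\ell,x,w)=I(\ell,w,0),\tag{5}$$
$$\mathrm{hd}\,G(\ell,w,y)=\ell,\quad \mathrm{tl}\,G(\ell,w,y)=I(\ell,w,y),\tag{6}$$
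$$\ell\prec\ell'\ \to\ F(\ell,x,w)=F(\ell,x,I(\ell',w,0)),\tag{7}$$
$$\ell\prec\ell'\ \to\ G(\ell,w,y)=G(\ell,I(\ell',w,0),y),\tag{8}$$
$$x\prec y\to Q_1(x,y,0,\dots,0),\quad \neg Q_H(\bar x),\quad u\to v\ \text{ for each transition pair }(u,v),\tag{9}$$
$$\neg\big(x\prec x\ \land\ F(x,x,w)=G(x,w,x)\big).\tag{10}$$

Every clause except (10) is ordered. For (7) use the order $\ell,x,\ell',w$, and for (8) use $\ell,\ell',w,y$. Hence $\varphi_\Theta$ fails to be preserved exactly when it has a model $A$ with $p,q\in\beta A$ such that
$$p\prec p\qquad\text{and}\qquad F(p,p,q)=G(p,q,p).\tag{11}$$
We show that this happens if and only if $\Theta$ has an infinite branch. In both directions we use that a set belongs to $F(p,p,q)$ exactly when it belongs to $F(a,p,q)$ for $p$-almost all $a$, and likewise for $G$.

**From a branch to a solution.** Let $n_0,n_1,\dots$ code the successive nodes of a branch. Expand the algebra $W$ of Example 17 as follows. Let $d(n+1)=n$ for $n\in\mathbb N$, and let $d$ fix all other elements. Put
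$$F(\ell,x,w)=\ell\cdot\big(x\cdot I(\ell,w,0)\big),\qquad G(\ell,w,y)=\ell\cdot I(\ell,w,y).$$
Let $\prec$ consist of the pairs $(n_i,n_j)$ with $i<j$. Let the relations $Q_j$ record the configurations reachable from the initial state with counters $(m,n,0,\dots,0)$, where $m\prec n$.

Clauses (4)–(6) hold by construction. Clauses (7) and (8) hold provided that $m\prec n$ implies $m<n$, which we arrange by passing to an increasing subsequence of the distinct numbers $n_i$. Clause (9) holds by the choice of the machine, and (10) holds because $\prec$ is irreflexive.

Fix a non-principal $U\in\beta\mathbb N$, and let $p$ be its image under $i\mapsto n_i$. Then $p\prec p$ by (T4). Define the ultrafilter
$$q=\{S\subseteq W\mid S\in p^{[n]}\text{ for }U\text{-almost all }n\}.$$
For $m\in\mathbb N$, the truncation $w\mapsto I(m,w,0)$ maps $p^{[n]}$ to $p^{[m]}$ whenever $n\ge m$, by (T3). It therefore maps $q$ to $p^{[m]}$. Both $F(m,x,w)$ and $G(m,w,y)$ depend on $w$ only through this truncation, so (2) gives
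$$F(m,p,q)=m\cdot(p\cdot p^{[m]})=m\cdot I(m,p^{[m]},p)=G(m,q,p).$$
Since $\mathbb N\in p$, we obtain (11).

**From a solution to a branch.** Let $A\models\varphi_\Theta$, and let $p,q$ satisfy (11).

*Step 1: $p$ is non-principal.* Suppose that $p=a\in A$, so that $a\prec a$. Put
$$f(w)=F(a,a,w),\qquad g(w)=G(a,w,a),\qquad \tau(w)=I(a,w,0).$$
By (7) and (8), $f=f\circ\tau$ and $g=g\circ\tau$. By (5), $\mathrm{tl}^2 f(\tau w)=\mathrm{tl}^2f(w)=\tau w$, so $f$ is injective on the range of $\tau$. That range belongs to $r=\tau_*q$, and (11) gives
$$f_*r=f_*q=g_*q=g_*r.$$
By Lemma 2, $f(w)=g(w)$ for some $w\in A$. This contradicts (10).

*Step 2: $F(a,p,q)=G(a,q,p)$ for $p$-almost all $a$.* By (5) and (6), both ultrafilters contain $\mathrm{hd}^{-1}(a)$. For each $a$ at which they differ, choose $S_a\subseteq\mathrm{hd}^{-1}(a)$ belonging to the first and not to the second. The sets $\mathrm{hd}^{-1}(a)$ are pairwise disjoint. So, for each such $a$, the union $S$ of all the chosen sets belongs to $F(a,p,q)$ and not to $G(a,q,p)$. If these $a$ formed a member of $p$, then $S$ would belong to $F(p,p,q)$ and not to $G(p,q,p)$, contrary to (11).

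*Step 3: $p$ contains $Z=\{s^n0\mid n\in\mathbb N\}$.* Otherwise some $a\notin Z$ satisfies the equation of Step 2. By (4), $a=s(da)$, and $da\notin Z$. Repeating this shows that $a$ is endless.

Put $f(x,w)=\mathrm{tl}\,F(a,x,w)$. By (5) and the first part of Lemma 18, $\alpha(f(x,w))=\kappa(x,\alpha(w))$. Applying $\mathrm{tl}_*$ to the equation of Step 2 and using (6) gives $f_*(p\otimes q)=I(a,q,p)$. The second part of Lemma 18 now contradicts Step 1.

*Step 4: the branch.* Since $p\prec p$ and $Z\in p$, the set
$$B=\{a\in Z\mid a\prec b\text{ for }p\text{-almost all }b\}$$
belongs to $p$. Thus $B$ is non-empty, and every $a\in B$ satisfies $a\prec b$ for some $b\in B$. Choose $a_0\prec a_1\prec\cdots$ in $B$, and write $a_i=s^{n_i}0$. By (9), the machine cannot halt from counters $(n_i,n_{i+1},0,\dots,0)$. Hence the $n_i$ code nodes of $\Theta$, each a proper prefix of the next, and $\Theta$ has an infinite branch. ∎

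## D Details of Section 6

*Proof of Theorem 22.*

**Upper bound.** A second-order sentence can say that its universe contains a structure $A$, a copy of $\mathcal P(A)$ and a copy of $\mathcal P(\mathcal P(A))$, with their membership relations. It does so by asserting extensionality and that every subset is represented. Either extension of $A$ is first-order definable from these data. Thus $\varphi$ is preserved exactly when the following second-order sentence, computable from $\varphi$, is valid: if the data are as described and $A\models\varphi$, then $\beta A\models\varphi$.

**Lower bound.** Let $\chi$ be a second-order sentence. By quantifying its non-logical symbols universally and replacing functions by their graphs, we may assume that it contains only equality, individual variables and relation variables.

Take binary relation symbols $J_1,J_2$. Let $\theta$ be a monadic second-order sentence saying that:

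- the formula $J_1(x,z)\land J_2(y,z)$ defines an injective total function $(x,y)\mapsto z$;
- $\chi$ fails on some non-empty subset of the universe, where relations are coded by sets through this pairing function.

If $\theta$ has a model, then $\chi$ is not valid. If $\chi$ is not valid, then $\theta$ has an infinite model.

Take two further binary symbols $D,E$, and write $P(x)$ for $\neg D(x,x)$. The *trace* of an element $z$ is $\{u\mid P(u)\land E(u,z)\}$. Let $\psi$ be the first-order sentence expressing the following.

- **(a)** $\forall x\forall y\,(x=y\lor D(x,y))$, $\ \exists x\,D(x,x)$ and $\exists x\,P(x)$.
- **(b)** The empty set is a trace, and adding an element of $P$ to a trace gives a trace.
- **(c)** $\theta$ holds when individual variables range over $P$ and set variables range over traces.

We claim that $\neg\psi$ is preserved if and only if $\chi$ is valid. The argument uses three facts, each true for both extensions:

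- $A$ is a substructure of $\beta A$.
- If $D$ contains the inequality relation of $A$, then $D(p,p)$ holds for every non-principal $p$.
- For $u\in A$ and $z\in\beta A$, we have $E(u,z)$ exactly when $\{b\in A\mid E(u,b)\}\in z$.

Suppose that $\beta A\models\psi$. By (a) and the first two facts, $P\subseteq A$. By the third fact, the map $\beta A\to 2^P$ sending an element to its trace is continuous. Its image is closed by compactness, and contains all finite sets by (b). So every subset of $P$ is a trace. By (c), $P$ is a model of $\theta$ under the full semantics, and $\chi$ is not valid. Consequently, if $\chi$ is valid, then every extension satisfies $\neg\psi$, and $\neg\psi$ is preserved.

Conversely, suppose that $\chi$ is not valid, and let $A$ be an infinite model of $\theta$. Interpret $D$ as inequality. Choose $E$ so that the sets $\{u\mid E(u,b)\}$, for $b\in A$, are all the finite subsets of $A$. Then $A\models\neg\psi$, because $D$ is irreflexive.

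In $\beta A$, condition (a) holds and $P=A$. The same compactness argument shows that every subset of $A$ is a trace, which gives (b) and (c). So $\beta A\models\psi$, and $\neg\psi$ is not preserved. ∎
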